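% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification\magstep1
\NoRunningHeads
\NoBlackBoxes
\def\la{\langle}
\def\ra{\rangle}

\topmatter
\title Toric strong factorization up to Atiyah flops \endtitle
\endtopmatter
\document

We prove Oda's strong factorization conjecture in every dimension, up to
flops of the simplest kind:

\proclaim{1.0 Theorem} A proper equivariant birational map
$X \dasharrow Y$ of smooth toric varieties is a sequence of blowups,
followed by a sequence of blowdowns and Atiyah flops. Every variety in the
sequence is smooth and toric, and every center is an orbit closure of
codimension two.
\endproclaim

An Atiyah flop blows up a $\Bbb P^1$-bundle whose normal bundle is
$\Cal O(-1)^2$ on the fibres, and contracts the exceptional divisor along
its other ruling. It is the difference between the two orders of blowing up
$\{x=y=0\}$ and $\{x=z=0\}$. Oda's conjecture asks for (1.0) with no flops.
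We do not prove that, and it remains open from dimension four on. Nor do we
claim that the intermediate varieties are projective.

The induction requires a stronger statement, which we give for fans. All
fans are finite and smooth. The {\it vertices} of a fan are the primitive
generators of its rays, and its {\it edges} and {\it triangles} are its
cones of dimension two and three. A {\it blowup} is the star subdivision of
an edge $ab$ at $a+b$, and a {\it tower} is the result of a sequence of
blowups. If $a+b=c+d$, and the blowup of $ab$ in $\Sigma$ is the blowup of a
different edge $cd$ in $\Sigma^+$, then $\Sigma^+$ is a {\it flop} of
$\Sigma$, with {\it square} $abcd$. We write $\Sigma\le\Sigma'$ if $\Sigma'$
is obtained from $\Sigma$ by blowups and flops.

A {\it coloring} $\pi:\Theta\to T$ is a map of vertices taking cones onto
cones, extended linearly on each cone. It is the combinatorial form of a
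semistable map. A subdivision $S$ of $T$ induces a subdivision $\pi^*S$ of
$\Theta$ with a coloring to $S$, well defined up to flops; see (2.2). A
{\it pair} $(\Theta,W)$ is a fan with a set of vertices, its {\it boundary}.
When an edge is blown up, the new vertex joins the boundary if and only if
both ends lie in it. A {\it log tower} over a pair is a tower in which each
edge blown up has an end in the boundary.

\proclaim{1.1 Theorem} Let $\pi:\Theta\to T$ be a coloring with
$\dim T\le 2$, and let $A$ be any fan with the same support as $\Theta$.
There are a subdivision $S$ of $T$, a set $P$ of pairwise nonadjacent
vertices of $S$, and a log tower $\Xi$ over $(\pi^*S,\pi^{-1}P)$ such that
$A\le\Xi$.
\endproclaim

For (1.0), let $\Theta$ and $A$ be the fans of $X$ and $Y$, and let $T$ be a
ray.

Variation of GIT factors a birational map into weighted blowups and
blowdowns \cite{HuKeel99}, and the weights can be removed \cite{AKMW02}, but
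neither result controls the order of the steps. For toric maps, strong
factorization is known along a valuation \cite{Karu05}, with weighted
blowups \cite{AdiprasitoPak24}, and in dimension three
\cite{TschinkelZhang26}. The result nearest to (1.0) is that of Xie
\cite{Xie26}, who factors projective birational toric morphisms of smooth
threefolds into smooth blowdowns and flops, the toric case of a question of
Koll\'ar. In dimension four the initial blowups are needed even for maps that
are compositions of flops, by the examples of \cite{FujinoSato26}.

Several of our devices are borrowed. The subdivisions in (2.2) are those of
semistable reduction \cite{KKMS73, III}, and the heaps from which we build
them are a lattice form of the scaled fins of \cite{AdiprasitoPak24}. The
commutation of two blowups in (3.1.3) is studied in \cite{DaSilvaKaru11}. The
determinant lowered in (4.1) goes back to \cite{Morelli96} and is also the
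invariant of \cite{TschinkelZhang26}. There the worst cones are made common
to two fans, while here the worst edges are flopped away.

We quote three results. Two fans with the same support are joined by smooth
star subdivisions and their inverses (weak factorization,
\cite{W{\l}odarczyk97}, \cite{Morelli96}, \cite{AMR99, 0.1}). Given an
integral linear function, any fan has a tower on no cone of which the
function changes sign \cite{DeConciniProcesi85}. Two triangulations of a
plane polygon with the same vertices, interior ones allowed, are joined by
diagonal flips \cite{OsherovichBruckstein08}.

We write $\la v_1,\dots,v_r\ra$ for a cone with its faces, and $\psi^+$ for
$\max(\psi,0)$. The coordinate $x_v$ is the function, linear on cones, which
is $1$ at $v$ and $0$ at the other vertices. The {\it floor} $\Theta_W$ of a
pair consists of the cones with all vertices in $W$. A subdivision $F$ of the
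floor extends by joins to a subdivision $\Theta[F]$. A {\it two-coloring} is
a coloring to the quadrant, whose vertices we call black and white. Its
{\it fibres} are the preimages of rational rays. A flop is {\it fibral} for a
coloring if its two diagonals carry the same colors.

A sequence of fans is {\it over} $C$ if all of them subdivide $C$. If $C$ is
realized with linearly independent vertices, every fan with that support
subdivides it. So weak factorization, (1.0) and (1.1) each imply their
versions over $C$.

For cones $\tau\subset\sigma$, write $b_\tau$ for the sum of the vertices of
$\tau$, and $\sigma'$ for the cone spanned by $b_\tau$ and the other vertices
of $\sigma$. The star subdivisions satisfy
$$
\sigma\text{ followed by }\tau\quad=\quad\tau\text{ followed by }\sigma'.
\tag{1.2}
$$
Taking $\tau$ to be an edge, we see inductively that the star subdivision of
$\sigma$ is a sequence of blowups and blowdowns of edges inside $\sigma$.

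The barycentric subdivision $B^b$ is a tower over $B$ (compare
\cite{LutzNevo16}). Indeed, subdivide by induction the cones not containing a
vertex $v$, and then blow up the edges $vb_\tau$ in order of decreasing
$\dim\tau$.

\demo{Proof of (1.1)} We use induction on $d=\dim\Theta$. If $d\le2$, then
$A$ and $\Theta$ have a common tower. Take $S$ fine enough to contain the
images of its vertices and to separate the vertices of $T$, and let $P$
consist of the latter.

Now let $d\ge3$ and fix $A$. Call a pair {\it attained} if $A\le\Xi$ for some
log tower $\Xi$ over it. Call a coloring $\pi:\Theta\to T$, with $T$ of any
dimension, {\it attained} if $(\pi^*S,\pi^{-1}P)$ is attained for some $S$
and $P$ as in (1.1). By (3.3) and (4.1) below we can pass from a
two-dimensional base to a three-dimensional one and back. We use this to move
from one two-coloring to another.

Call a two-coloring {\it proper} if every $d$-dimensional cone has both
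colors, so that the induction hypothesis applies to its fibres. Call it
{\it cellular} if every such cone has exactly one black vertex.

\proclaim{Lemma 1} Let $\pi:\Theta\to T$ be a coloring with $\dim T\le3$. Let
$T'$ be $T$ or a blowup of $T$, with induced coloring $\pi':\pi^*T'\to T'$.
Let $\rho,\rho'$ be two-colorings of $T,T'$ with both colors on every
triangle, such that $\rho\pi$ and $\rho'\pi'$ are proper. Then $\rho\pi$ is
attained if and only if $\rho'\pi'$ is.
\endproclaim
\demo{Proof} Suppose $\rho\pi$ is attained with $(S,P)$. Apply (3.3) to the
coloring $\pi^*\rho^*S\to\rho^*S$ and the fibres of $\rho$ over $P$. It shows
that $\pi$ is attained. The converse is (4.1), and the same equivalence holds
for $\pi'$. Any subdivision of $T$ has a tower that subdivides $T'$, so by
(2.2.3) and (3.2), $\pi$ is attained if and only if $\pi'$ is. \qed \enddemo

Thus among proper two-colorings, being attained is unaffected by the
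following operations.
\roster
\item"(i)" Recoloring a set of vertices of one color. Here $T$ is a triangle.
\item"(ii)" Blowing up an edge $vv'$ with white ends and black link, the new
vertex taking either color. Here $T$ has triangles $vv'x$, $vxy$, $v'xy$,
where $x$ receives the black vertices and $y$ the other white ones.
\item"(iii)" A fibral flop. This follows from (2.2.4) and (3.2).
\endroster
By (2.2) the same holds for the pullbacks of these operations under a
coloring. Only the pulled back two-colorings need be proper.

\proclaim{Lemma 2} Among cellular colorings, being attained is unaffected by
the star subdivision of a white cone, the new vertex being white.
\endproclaim
\demo{Proof} By (1.2) it is enough to treat an edge $ab$. Color the fan by
$\la a,b,x,y\ra$, with $x$ and $y$ as in (ii), and pull back the following
operations.
\roster
\item Make $b$ black.
\item Blow up $ay$, with $z=a+y$ black.
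\item Make $b$ white.
\item Blow up $ab$, with $f=a+b$ black.
\item Flop $zb$ to $yf$.
\item Blow down $z$. The link $xf$ of $ay$ is black.
\item Make $f$ white.
\endroster
The net effect is the blowup of $ab$. Since $d\ge3$, a $d$-dimensional cone
maps onto the join of $x$ with one of $y$, $ya$, $yb$, $ab$, $yab$. At each
stage every maximal cone in these five faces has a white vertex. So all the
pulled back two-colorings are proper. \qed \enddemo

For a fan $B$ with the support of $A$, let $\hat B$ be obtained by star
subdividing the $d$-dimensional cones. Color the new vertices black and the
old ones white. Color $B^b$ with the same black vertices. By Lemma 2,
$\hat B$ is attained if and only if $B^b$ is.

\proclaim{Lemma 3} Every $\hat B$ is attained. \endproclaim
\demo{Proof} This holds for $B=A$, since $A\le A^b$. By weak factorization it
suffices to compare $\hat B$ with $\hat B'$, where $B'$ is the blowup of an
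edge $ab$. First blow up $ab$ in $\hat B$, using Lemma 2. Then, for each
$d$-dimensional cone $\sigma\supset ab$, blow up $ab_\sigma$ and $bb_\sigma$,
make the new vertices black, and make $b_\sigma$ white.

The result is cellular, and Lemma 1 applies to this step. The fan $T$ has
triangles $\alpha\beta y$ and $\alpha xy$, where $\alpha$ receives $a$ and
$b$, $\beta$ receives these $b_\sigma$, and $x,y$ receive the other black and
white vertices. The center is $\alpha\beta$.

By (1.2), the result is also obtained from $\hat B'$ by star subdividing the
white walls that bisect the cones $\sigma$. Apply Lemma 2 again.
\qed \enddemo

So $B^b$ is attained. Its pullback $\pi^*S$ can be taken to be a tower over
$B^b$, hence over $B$. This proves (1.0) in dimension $d$. From now on (3.2)
and (4.1) may be used with floors of dimension $d$.

Next let $\pi$ be a two-coloring of $\Theta$ with a single black vertex $v$.
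Star subdivide the white $d$-dimensional cones at black vertices, obtaining a
cellular coloring $\pi_1$. Barycentrically subdivide its white cones. Blow up
all edges at $v$, making the new vertices black and $v$ white; this is Lemma
1 with $T$ a path of two edges. We arrive at a proper two-coloring of
$\Theta^b$, which differs from the standard one by (i). Hence $\pi_1$ is
attained, say with $(S,P)$.

After a blowup of $S$ we may add the white vertex to $P$. Then $\pi_1^*S$ is
obtained from $(\pi^*S,\pi^{-1}P)$ by subdividing the floor. Enlarge the
boundary to all vertices in that floor. By weak factorization over the floor
and (3.2), $\pi$ is attained.

An arbitrary two-coloring is reached from the all white one, which is
attained by (1.0), by blackening one vertex $v$ at a time. At each step argue
as in Lemma 1, with $T=\la v,x,y\ra$. To use (3.3) we need (1.1) for the
fibres of the old two-coloring. The white fibre is colored by $v$ against the
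rest, which is the case just treated. The black fibre has one color, and the
other fibres have dimension less than $d$. So every two-coloring is attained.

Finally, for any $T$ of dimension at most two, blow up all its edges and
two-color the result by old and new vertices. Apply the preceding case to the
composite coloring, and pull $(S,P)$ back to $T$. \qed \enddemo

\remark{Remark} The argument concerns only cone complexes. To reach arbitrary
smooth varieties in characteristic zero one would also need toroidalization,
\cite{AMR99, 0.2}, which we do not address. \endremark

We turn to the construction of pullbacks. Let $B$ be a fan and
$\psi=\sum n_lx_l$, with integers $n_l\ge0$. A {\it word} for $\psi$ is a word
$\omega$ in the vertices in which $l$ occurs $n_l$ times. The graphs of its
partial sums cut $\{0\le z\le\psi\}\subset|B|\times\Bbb R$ into a fan
$B\la\omega\ra$, which we call a {\it heap}. The layer belonging to a letter
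$l$ is the star of $l$, with $l$ doubled to $l_0$ and $l_1=l_0+(0,1)$. In
particular the heap is smooth and is colored by $B$.

\proclaim{2.1 Lemma}
\roster
\item Any two heaps for $\psi$ are joined by fibral flops.
\item If $B'$ is the blowup of $ll'$, then blowing up the edges of a heap
over $ll'$, in any order, gives a heap over $B'$.
\item If $B^+$ is a flop of $B$ and $\psi$ is linear on its square, then the
heaps for $\psi$ over $B$ and $B^+$ are joined by flops. Any function linear
on the cones of both $B$ and $B^+$ is linear on their squares.
\endroster
\endproclaim
\demo{Proof} Transposing adjacent letters $l,l'$ does nothing unless $ll'$ is
an edge. In that case it is the flop with $l_1+l_0'=l_0+l_1'$. This gives
(1).

In (2), put $m=l+l'$. A letter $l$ becomes $lm$ or $ml$, according as the
lower or the upper edge of its layer is blown up first. The same holds for
$l'$.

In (3), let $ab$ be flopped to $cd$. As $n_a+n_b=n_c+n_d$, we may take a word
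that begins with pairs, each a letter from $\{a,b\}$ followed by one from
$\{c,d\}$, and has no later occurrence of these four letters. There is one
lift of $ab$ before the first pair and one after each pair. Flop them from
the bottom up.

To see that this is possible, consider a pair $ac$, omitting the join with
the link of the square. Its cones are $a_0a_1bc_0$, $a_0a_1bd$ and
$a_1bc_0c_1$. The first two are the join of $a_1$ with the bottom square.
Flopping $a_0b$ turns them into $a_0a_1c_0d$ and $a_1bc_0d$. The cones
containing $a_1b$ now form the join of $c_0$ with the top square, and
flopping gives $a_1c_0c_1d$ and $bc_0c_1d$. This is the heap of the same word
over $B^+$. The other pairs are symmetric. \qed \enddemo

The star of a vertex $w$ is the product of its link $L$ with a ray. To
{\it raise $w$ by $\psi$} is to replace it by a heap over $L$ for $\psi$,
together with the cones $z\ge\psi$. This is a sequence of blowups of edges at
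$w$, one for each letter, and every such sequence is a raising.

By a map of fans we mean a map which is integral linear on cones and takes
cones into cones. To {\it ignore} some vertices in a coloring to $T$ is to
give them extra colors, which are joined to $T$ and to any fan mapping to
$T$.

\proclaim{2.2 Proposition} Let $\pi:\Sigma\to T$ be a coloring and $B\to T$ a
map of fans. The fibre product of the supports has distinguished smooth
subdivisions $\Sigma\times_TB$, colored by $B$. Any two are joined by fibral
flops, a relation we denote by $\approx$. Moreover:
\roster
\item A blowup of $B$ lifts to a sequence of blowups of the edges over its
center, ending in a distinguished subdivision. A flop of $B$ over $T$ lifts
to a sequence of flops, as in (2.1.3).
\item If $\pi$ factors through a coloring $\Sigma\to\Sigma_1$, then
$\Sigma\times_TB\approx\Sigma\times_{\Sigma_1}(\Sigma_1\times_TB)$.
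\item For a map $B'\to B$,
$(\Sigma\times_TB)\times_BB'\approx\Sigma\times_TB'$.
\item If $\Sigma^+$ is a fibral flop of $\Sigma$, then
$\Sigma^+\times_TB\approx\Sigma\times_TB$.
\item Let $w$ be ignored, and let $\Sigma'$ be the blowup of $wc$, with $w+c$
colored like $c$. Then some $\Sigma'\times_TB$ is obtained from any given
$\Sigma\times_TB$ by raising $w$ by $x_c$.
\endroster
\endproclaim

For a subdivision $S$ of $T$ we put $\pi^*S=\Sigma\times_TS$. Note that
$\pi^*T=\Sigma$.

\demo{Proof} Embed $\Sigma$ and $T$ in the orthants on their vertices. The
construction will commute with restriction to unions of faces, so we may
define it for a surjection of orthants. If $\pi$ only merges $v$ and $v'$
into $i$, the fibre product is $\{0\le x_v\le x_i\}$, and we take any heap
for $x_i$. Exchanging $v$ and $v'$ reverses the word. In general, factor
$\pi$ into merges and iterate. Ignored vertices contribute direct factors. By
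(2.1) the result is independent of the words up to $\approx$, and (1) holds.

Any two factorizations are connected by changes of a single intermediate
stage, so we need only compare the orders of two merges. Take heaps with
coordinates $z,z'$ and words $\omega,\omega'$. Cut their fibre product along
both families of graphs. Where $z$ and $z'$ lie in layers with the same
letter, cut also along the hyperplane on which their distances from the
bottoms of these layers agree.

This {\it double heap} is a heap over $B\la\omega'\ra$: replace each letter
$l$ of $\omega$ by the vertices over $l$, from the top down. By symmetry it
is a heap over $B\la\omega\ra$. This settles two disjoint merges. If
$v,v',v''$ are merged together, take $\omega=\omega'$, $z=x_v$ and
$z'=x_v+x_{v'}$. The part $z\le z'$ of the double heap is again a heap over
either factor. This proves independence of the factorization, and (2).

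Next, the base change of a heap is a heap. Indeed each layer arises from its
image by doubling one vertex $l$, so its base change is a heap for $x_l$, and
we concatenate the words. This is (3) for one merge. The general case follows
by induction, using (2).

In (4), name the square $a+b=c+d$ so that $\pi a=\pi c$ and $\pi b=\pi d$. By
(2) we may assume that $T$ is an orthant and that $\pi$ merges only these two
pairs, into $l$ and $l'$. Then $\Sigma$ and $\Sigma^+$ are the restrictions
of $T\la ll'\ra$ and $T\la l'l\ra$ to the same union of faces of the cone
$0\le z\le x_l+x_{l'}$. Their base changes are restrictions of heaps for the
same function, and (2.1.1) applies.

In (5), by (2) we may take for $T$ the orthant on the vertices other than
$w$. Then $\Sigma'$ lies in $T\la c\ra\cup\{z\ge x_c\}$, with $z=x_w$. The
base change of this fan is the asserted raising. \qed \enddemo

We next put log towers in a normal form. For a pair $(\Theta,W)$ let
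$$
e=\sum_{w\in W}x_w,\qquad t=\sum_{v\notin W}x_v .
$$
These define a coloring to $V_0=\la p,o\ra$, with $W$ going to $p$. A
{\it log flop} is a flop fibral for it. A {\it spoke} is an edge with exactly
one end in $W$. Write $\Xi\sim\Xi'$ if two pairs are joined by blowups of
spokes and their inverses.

Let $V_n$ be the subdivision of $V_0$ with vertices $o,o+p,\dots,o+np,p$, and
let $U_n\Theta$ be its pullback, with boundary $W$. It can be obtained from
$\Theta$ by blowing up spokes. By (2.2), $U_mU_n\Theta\approx U_{m+n}\Theta$,
and log flops of $\Theta$ change $U_n\Theta$ only up to $\approx$.

\proclaim{3.1 Lemma}
\roster
\item Let $W=W_0\sqcup W_1$ and $e_0=\sum_{W_0}x_w$. Let $\Theta_0$ be the
pullback of $V_n$ by $(e_0,t)$, ignoring $W_1$. Up to $\approx$, $U_n\Theta$
is obtained from $\Theta_0$ by blowing up spokes at $W_1$. If $W_1=\{w\}$,
this raises $w$ by $(nt-e_0)^+$.
\item If $\Xi\sim\Xi'$, then $U_n\Xi\le U_{n'}\Xi'$ for $n'\gg n$.
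\item If $\Xi\sim\Xi'$, the same holds for their blowups along an edge of the
floor.
\item If $F\le F'$ over the floor, then
$U_n(\Theta[F])\le U_{n'}(\Theta[F'])$ for $n'\gg n$.
\endroster
\endproclaim
\demo{Proof} By (2.2) it suffices to prove (1) for $\la w_0,w_1,o\ra$. Raise
$w_0$ by $nt$, and then $w_1$ by $(nt-e_0)^+$. In the second raising insert
the vertices $o+iw_0+jw_1$ in order of increasing $i+j$, breaking ties by
increasing $j$. The result is a heap over $V_n$, as required.

Taking $W_0=\{w\}$ and a word for $t$ beginning with $c$, we also see:
$$
\text{\it any spoke blowup $wc$ continues by spoke blowups to }U_1\Theta,
\tag{$*$}
$$
up to log flops.

For (2), let $\Xi'$ be the blowup of a spoke $wc$. Apply (1) with
$W_1=\{w\}$. Up to flops, $U_n\Xi$ is $\Xi_0$ with $w$ raised by
$(nt-e_0)^+$. By (2.2.5), $U_n\Xi'$ is $\Xi_0$ with $w$ raised by
$x_c+(nt-e_0)^+$. So $U_n\Xi\le U_n\Xi'$ by (2.1.1). Applying this along the
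sequence $(*)$ gives $U_n\Xi'\le U_{n+1}\Xi$. These two inequalities imply
(2).

For (3), let $\Xi'$ again be the blowup of $wc$. The two blowups commute
unless the edge of the floor is some $ww'$ with $ww'c$ a triangle. In that
case blowing up $wc$, $ww'$, $\la w+c,w'\ra$ has the same result as blowing
up $ww'$, $wc$, $\la w+w',c\ra$.

For (4), a flop of $F$ is a log flop of $\Theta[F]$. If $F'$ is a blowup of
$F$, make the same blowup in $U_n(\Theta[F])$. By (3) the result is
$\sim\Theta[F']$, and (2) applies. \qed \enddemo

Write $(\Theta,W)\to(\Theta',W')$ if the second pair is obtained from the
first by steps of the following kinds: a blowup of any edge, the inverse of a
blowup of an edge meeting the boundary, a log flop, and an enlargement of the
boundary. By (2.2.1), such a sequence over $T$ pulls back under a coloring to
another such sequence.

\proclaim{3.2 Proposition} Suppose $(\Theta,W)\to(\Theta',W')$, and (1.0) is
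known up to the dimension of the floor of $\Theta'$. If the first pair is
attained, so is the second.
\endproclaim
\demo{Proof} By (3.1.3), a log tower over $(\Theta,W)$ with floor $F$ is
$\sim\Theta[F]$. So by (3.1.2), the pair is attained if and only if
$A\le U_n(\Theta[F])$ for some $n$ and some tower $F$ over $\Theta_W$.

Enlargements and inverse blowups are covered by the definition. The blowup of
a spoke is covered by (3.1.3) and (3.1.2). For a blowup in the floor, (1.0)
gives $F\le F'$ over $\Theta_W$, with $F'$ a tower over the new floor, and we
use (3.1.4).

For the blowup of an edge $cc'$ off the boundary, color by $\la c,c'\ra$ and
ignore the other vertices. Let $\Xi$ be a log tower over $\Theta$, with the
inherited coloring, and let $\Xi'$ be the pullback of the blowup. Then
$\Xi\le\Xi'$ by (2.2.1). By (2.2.5), $\Xi'$ can be taken to be a log tower
over $\Theta'$.

A log flop whose square avoids $W$ is a log flop of $\Theta[F]$, so it
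changes $U_n(\Theta[F])$ only by flops. Any other log flop is a blowup
followed by the inverse of a blowup of an edge meeting the boundary.
\qed \enddemo

\proclaim{3.3 Proposition} Let $\pi:\Theta\to T$ be a coloring, let $G$ be the
floor of a set of vertices of $T$, and let $W$ be the set of vertices over
$G$. Suppose that $\dim G\le2$, that (1.1) holds for $\Theta_W\to G$ over
$\Theta_W$, and that (1.0) is known up to $\dim\Theta_W$. If $(\Theta,W)$ is
attained, so is $\pi$.
\endproclaim
\demo{Proof} We have $A\le U_n(\Theta[F])$. By hypothesis $F\le F'$, where
$F'$ is a log tower over some $(\pi^*G',W_1)$ with $W_1=\pi^{-1}P$. Put
$\Xi=\Theta[F']$. By (3.1.4), after increasing $n$, we have $A\le U_n\Xi$.
Note that $\Xi$ is a log tower over $(\Theta',W_1)$, where
$\Theta'=\pi^*(T[G'])$.

Apply (3.1.1) to $\Xi$, with $W_1$ now the boundary of $F'$. Up to flops,
$U_n\Xi$ is a log tower over $(\Xi_0,W_1)$. By (2.2.5), $\Xi_0$ can be taken
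to be a log tower over $(\Theta'_0,\pi^{-1}P)$. By (2.2.2) and (2.2.3),
$\Theta'_0\approx\pi^*S$, where $S$ is the corresponding pullback of $V_n$ to
$T[G']$. The vertices of $P$ remain nonadjacent in $S$. \qed \enddemo

Proposition 3.2 lets us blow up the link of the boundary. The next lemma lets
us blow it down.

Let $\Delta=\la p,c_0,c_1,c_2\ra$, with coordinates $e,x_0,x_1,x_2$, and put
$t=x_0+x_1+x_2$. Let $\Delta'$ be the blowup of $c_1c_2$. For $n\ge1$, let
$H_n$ be obtained from $\Delta$ by raising $p$ by $nt$, with a word ending in
$c_1$. The vertices $c_1+jp$ with $j<n$ are not adjacent to $p$, and the sum
of their coordinates is
$$
\psi=\min\bigl(x_1,(nt-e)^+\bigr).
$$
The {\it filling} of a fan colored by $H_n$ is the pullback, by $(\psi,x_2)$,
of the blowup of the quadrant, the other vertices being ignored. Let $T_n$ be
the filling of $H_n$. It is obtained by blowing up all edges over $c_1c_2$
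except the top one. By (2.2.4) it is independent of the word up to log flops.

\proclaim{3.4 Lemma} Let $\sigma:\Theta\to\Delta$ be a coloring and
$W=\sigma^{-1}(p)$. Suppose (1.0) is known up to $\dim\Theta_W$. If
$(\sigma^*\Delta',W)$ is attained, so is $(\sigma^*T_n,W)$ for some $n$.
\endproclaim
\demo{Proof} For a tower $F$ over the floor, let
$\sigma_F:\Theta[F]\to\Delta$ send all vertices of $F$ to $p$. By hypothesis
and (2.2), $A\le\sigma_F^*(U_n\Delta')$ for some $F$ and some $n\ge1$.

Let $\mu=\min(x_1,x_2)$, the coordinate of $c=c_1+c_2$. Then $U_n\Delta'$ is
$\Delta'$ with $p$ raised by $n(t-\mu)$. By (2.1.2), blowing up the top edge
of $T_n$ gives $\Delta'$ with $p$ raised by $nt$, along a word ending in $c$.
So $T_n$ is a flop of $\Delta'$ with $p$ raised by $nt-\mu$. Hence
$U_n\Delta'\le T_n$, and $A\le\sigma_F^*T_n$.

We now remove $F$, one blowup at a time. By (3.2) it suffices to show
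$$
\sigma_{F'}^*T_n\to\sigma_F^*T_{3n} \tag{3.5}
$$
when $F'$ is the blowup of an edge $ww'$ of $F$. Give the other vertices of
$F$ the color $w''$. By pullback, we may assume that $\Theta[F]$ is
$\la w,w',w'',c_0,c_1,c_2\ra$.

Let $Q$ be a subdivision of $Q_0=\la o,w,w',w''\ra$ whose vertices have
$x_o\in\{0,1\}$, those with $x_o=0$ being the boundary. Let $R$ be a set of
nonboundary vertices. Color $Q$ by the quadrant, separating $R$ from the
other nonboundary vertices and ignoring the boundary. Let $H\subset H_n$ be
the heap $0\le z\le nt$, mapped to the quadrant by $(nt-z,z)$. The fibre
product $Q\times H$ subdivides the cone $x_o=nt$, which is $\Theta[F]$. Let
$\Phi(Q,R)$ be its filling. It has three properties.

(a) A blowup of an edge of $Q$ meeting the boundary and not $R$, its inverse,
or a log flop fibral for this coloring, induces $\to$ on $\Phi$. This follows
from (2.2.5) and (2.2.4), each applied twice.

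(b) If $R\subset R'$, then $\Phi(Q,R)\to\Phi(Q,R')$. Indeed, by (2.2.2) both
fibre products can be pulled back from the double heap $0\le z'\le z\le nt$.
There the two functions $\psi\le\psi'$ are sums of coordinates. The fillings
are pulled back by $(\psi,\psi'-\psi,x_2)$ from two subdivisions of a
triangle, the second a blowup of the first.

(c) Let $Q$ be $Q_0$, or its blowup $Q_0'$ at $f=w+w'$. Let $R_k$ be the set
of vertices of $U_kQ$ over the $o+jp$ with $j<k$. Up to log flops,
$\Phi(U_kQ,R_k)$ is $\sigma_F^*T_{kn}$, respectively $\sigma_{F'}^*T_{kn}$.
Indeed $V_k\times H$ consists of $k-1$ heaps for $nt$, then $H$, then the
cones at $p$. So it is an $H_{kn}$, with the right function $\psi$, and
(2.2.2)--(2.2.4) apply.

It remains to pass from $(U_1Q_0',\{o\})$ to $(U_3Q_0,R_3)$ by (a) and (b).
Represent $U_1Q_0'$ by blowing up $ow''$, $of$, $ow$, $ow'$ in this order.
Any order will do, by (2.1.1) at the vertex $o$. The link of $f$ is then the
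join of $\{w,w'\}$ with the path $w''$, $o+w''$, $o+f$. So $f$ can be blown
down. Call the result $Q_1$.

Let $Q_2$ be obtained from $Q_0$ by blowing up $ow''$, $ow$, $ow'$ and
$\la o+w,w'\ra$. Then $Q_1$ and $Q_2$ differ by the flop with
$$
o+(o+f)=(o+w)+(o+w').
$$
This square is joined only to $o+w''$, so the flop changes no cone that meets
the boundary.

By $(*)$, further spoke blowups take $Q_2$ to $U_2Q_0$, up to log flops. Make
the same blowups in $Q_1$, obtaining $Q_3$, and continue to $U_1Q_3$. Enlarge
$R$ from $\{o\}$ to all nonboundary vertices of $Q_3$. Now $Q_3$ is joined to
$U_2Q_0$ by log flops. By (2.2.4), $U_1Q_3$ is joined to $U_3Q_0$ by flops as
in (a), under which $R$ becomes $R_3$. This proves (3.5). \qed \enddemo

Finally we return from a three-dimensional base to a two-dimensional one.

\proclaim{4.1 Proposition} Let $\pi:\Theta\to T$ be an attained coloring with
$\dim T\le3$, and let $\rho$ be a two-coloring of $T$ with both colors on
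every triangle. Suppose (1.0) is known up to the dimension of the fibres of
$\rho\pi$. Then $\rho\pi$ is attained.
\endproclaim
\demo{Proof} We modify the pair $(S,P)$ over $T$, keeping its pullback
attained. By (3.2), every step of $\to$ does so. Fibres are those of $\rho$.

The {\it multiplicity} of a vertex $v$ is the divisibility of
$\rho v\in\Bbb Z^2$. The {\it level} of an edge $ab$ is
$|\det(\rho a,\rho b)|$, and its {\it span} is its image. The lattice of each
triangle maps onto $\Bbb Z^2$, and an edge of level at least two is interior
to a triangle of $T$. The {\it apexes} of an edge are the third vertices of
the triangles containing it. An edge of positive level is {\it long} if its
apexes map into its span.

Suppose all levels are at most $k$. When a long edge $ab$ is blown up or
flopped, the new edge at an apex $c$ has level
$|\det(\rho a,\rho c)+\det(\rho b,\rho c)|$. The two terms have weakly
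opposite signs, so the bound persists. The new level can equal $k$ only if
one term vanishes and $c$ has multiplicity $k$. We also have:

(4.2) {\it A long edge of level $k\ge2$ with no end of multiplicity $k$ can
be flopped, and its apexes map to the interior of its span.}

Indeed $\rho c=\alpha\rho a+\beta\rho b$ with $0\le\alpha,\beta\le1$. If
$\beta$ were $0$ or $1$, then $\det(\rho a,\cdot\,)$ would be divisible by
$k$ on $\Bbb Z^2$, and $a$ would have multiplicity $k$. The same goes for
$\alpha$. The sum of the two apexes is an integral combination of $a$ and
$b$, so it is $a+b$.

If $a+b$ has multiplicity $k\ge2$, then $ab$ has level $k$ and neither end
has multiplicity $k$. So we create no vertex of multiplicity $k$ as long as
we blow up only long edges not covered by (4.2).

We use the following two procedures.

{\it Cutting along a fibre.} Among the edges crossing the fibre, choose one
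with maximal span. It is long. Flop it if this is possible with both apexes
interior to the span, and otherwise blow it up. Repeat. The bound on levels
confines the ends of crossing edges to a finite set, so there are finitely
many blowups. The flops shrink spans. So the procedure ends, with no edge
crossing the fibre. It ends equally if we use only blowups.

{\it Making a collar.} Suppose no edge crosses a fibre, and fix one side of
it. A spoke will mean an edge on that side with exactly one end on the fibre.
Choose integral coordinates $(\lambda,\eta)$ in which the fibre lies over
$(1,0)$ and $\eta>0$ on that side. Call $\eta$ the {\it height}, and
$\lambda/\eta$ the {\it position}, of a vertex or of a spoke ending there. A
spoke of least position is long. Repeatedly blowing up such spokes sends all
positions of spokes to infinity.

Suppose all spokes have height one. Take an integer $M$ exceeding the
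positions of all vertices on that side. Blow up spokes of least position
until all spokes have position greater than $M$. Then cut along the fibre of
position $M$.

Every edge chosen in this cut has its ends and apexes at height one, and has
level at least two. The apexes are interior to the span, as $\rho$ is onto on
the lattice of each triangle. Comparing heights, their sum is the sum of the
ends. So the cut uses only flops, all away from the first fibre. Between the
two fibres every vertex now has height at most one. We call this region a
{\it collar}.

Note also that a spoke $pq$ of maximal height $\eta\ge2$ has apexes
$c_1,c_2$ of heights prime to $\eta$, hence strictly between $0$ and $\eta$.
Therefore
$$
c_1+c_2=q+sp\quad\text{for some }s\in\Bbb Z. \tag{4.3}
$$
Blowing up $pc_i$ increases $s$ by one, and blowing up $pq$ decreases it by
one.

{\it Step 1.} Consider the black and white fibres and the fibres through $P$.
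Using only blowups, cut along these, and along one fibre between each
consecutive two. Enlarge the boundary to all vertices on the fibres first
mentioned.

Suppose some spoke has height at least two, and take $pq$ as in (4.3). By
blowing up spokes arrange $s=1$, and blow up $pq$ once more. Now $S$ is the
blowup of $c_1c_2$ in a fan $S^-$, which has one spoke fewer of height at
least two.

Color $S^-$ by $\Delta$, sending the boundary to $p$, the vertices $c_1,c_2$
to themselves, and the rest to $c_0$. By (3.4), applied to $\pi^*S^-$, we may
replace $S$ by the pullback of some $T_n$ to $S^-$. This is obtained from
$S^-$ by blowing up spokes, and then edges whose stars avoid the boundary.
Neither changes the number of spokes of height at least two.

Repeating, we give all spokes height one. Make collars along all boundary
fibres. The rest of $S$ is a union of {\it slabs}. Each lies between two
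fibres whose vertices have multiplicity one, and contains no boundary vertex.

{\it Step 2.} Let $k\ge2$ be the greatest level in a slab. Suppose the slab
has a vertex of multiplicity $k$, and cut along its fibre. On each side
proceed as follows. If a spoke of least position has height at least two and
can be flopped, flop it. Otherwise blow up a spoke of least position,
choosing one of least height. No vertex of multiplicity $k$ is created.

We claim that eventually all spokes have height one. The flops reduce the
number of higher spokes and the blowups preserve it. So if the claim fails,
from some time on there are only blowups. Follow the three spokes in (4.3),
each of which is then blown up infinitely often. If $m$ is the multiplicity
of $p$, and $\theta,\theta_1,\theta_2$ are the positions of $q,c_1,c_2$, then
$$
ms=\eta(c_1)(\theta_1-\theta)+\eta(c_2)(\theta_2-\theta).
$$
Consider a moment at which $pq$ is chosen, after both $pc_i$ have been. Our
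rule gives $0<\theta_i-\theta\le m/\eta(c_i)$, so $s$ is $1$ or $2$. If $s=1$
we would have flopped. If $s=2$, both $pc_i$ were last blown up from the
position $\theta$. Just before the later of these blowups, $pq$ had least
position and $s=1$, so we would have flopped then. This proves the claim.

Make collars on both sides of the fibre and add its vertices to the boundary.
Repeating, we obtain slabs with levels at most $k$ and no vertex of
multiplicity $k$. For each remaining edge of level $k$, cut along a fibre
that it crosses. By (4.2) and the formula for the new levels, this removes
the edge and creates no other edge of level $k$.

By descending induction on $k$, all levels in the slabs become at most one.
Choose a subdivision $S_2$ of the quadrant which has the images of the
collars as edges, and the images of all vertices of the slabs as vertices.
Cut along its fibres. If a unimodular cone spanned by two vertices of $S_2$
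contains a third, their sum is a vertex of $S_2$. So the new vertices map to
vertices of $S_2$, and the slabs end up colored by $S_2$. Let $P_2$ be the
set of vertices of $S_2$ under the boundary. They are pairwise nonadjacent.

{\it Step 3.} We show that our pair satisfies
$S\to(\rho^*S_2,\rho^{-1}P_2)$. Away from the collars, consider a triangle of
$T$ over an edge of $S_2$. There both fans are heaps for the same function,
and (2.1.1) applies.

In a collar, first blow up the two floors until they agree. For each triangle
$pp'c$ with $pp'$ in the floor, blow up $pc$ and then $\la p',c+p\ra$. The new
apex of $pp'$ is interior to a triangle of $T$ and is adjacent to no other
boundary vertex. Such apexes can now be translated independently, by $p$ or
by $p'$, through blowups of spokes. So we can make them the same in both
fans.

The neighbors of each boundary vertex $p$ then agree modulo $p$, since in
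each triangle of $T$ they include all classes of height one between the two
extreme ones. Blowing up the remaining spokes makes them agree exactly.

In each triangle of $T$, the rest of the collar is now the cone over a union
of lattice polygons in the plane $\eta=1$, with two unimodular
triangulations. These are joined by diagonal flips. A convex quadrilateral
made of two unimodular triangles is a parallelogram, so each flip is a flop
off the boundary.

By (2.2.2) and (3.2), $\rho\pi$ is attained with $(S_2,P_2)$. \qed \enddemo

\Refs
\widestnumber\key{OsherovichBruckstein08}

\ref\key AdiprasitoPak24 \by K. Adiprasito and I. Pak
\paper All triangulations have a common stellar subdivision
\paperinfo arXiv:2404.05930 \endref

\ref\key AKMW02 \by D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk
\paper Torification and factorization of birational maps
\jour J. Amer. Math. Soc. \vol 15 \yr 2002 \pages 531--572 \endref

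\ref\key AMR99 \by D. Abramovich, K. Matsuki and S. Rashid
\paper A note on the factorization theorem of toric birational maps after
Morelli and its toroidal extension \paperinfo arXiv:math/9803126 \endref

\ref\key DaSilvaKaru11 \by S. Da Silva and K. Karu
\paper On Oda's strong factorization conjecture
\paperinfo arXiv:0911.4693 \endref

\ref\key DeConciniProcesi85 \by C. De Concini and C. Procesi
\paper Complete symmetric varieties II
\jour Adv. Stud. Pure Math. \vol 6 \yr 1985 \pages 481--513 \endref

\ref\key FujinoSato26 \by O. Fujino and H. Sato
\paper Smooth minimal fourfolds not connected by smooth elementary flops
\paperinfo arXiv:2611.24292 \endref

\ref\key HuKeel99 \by Y. Hu and S. Keel
\paper A GIT proof of W{\l}odarczyk's weighted factorization theorem
\paperinfo arXiv:math/9904146 \endref

\ref\key Karu05 \by K. Karu
\paper Local strong factorization of birational maps
\paperinfo arXiv:math/0303148 \endref

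\ref\key KKMS73 \by G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat
\book Toroidal embeddings I \bookinfo Lecture Notes in Math. 339
\publ Springer \yr 1973 \endref

\ref\key LutzNevo16 \by F. Lutz and E. Nevo
\paper Stellar theory for flag complexes
\jour Math. Scand. \vol 118 \yr 2016 \endref

\ref\key Morelli96 \by R. Morelli
\paper The birational geometry of toric varieties
\jour J. Algebraic Geom. \vol 5 \yr 1996 \pages 751--782 \endref

\ref\key OsherovichBruckstein08 \by E. Osherovich and A. M. Bruckstein
\paper All triangulations are reachable via sequences of edge-flips: an
elementary proof \jour Comput. Aided Geom. Design \vol 25 \yr 2008
\pages 157--161 \endref

\ref\key TschinkelZhang26 \by Y. Tschinkel and Z. Zhang
\paper Oda's conjecture in dimension 3 \paperinfo arXiv:2612.15257 \endref

\ref\key W{\l}odarczyk97 \by J. W{\l}odarczyk
\paper Decomposition of birational toric maps in blow-ups and blow-downs
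\jour Trans. Amer. Math. Soc. \vol 349 \yr 1997 \pages 373--411 \endref

\ref\key Xie26 \by L. Xie
\paper Decompositions of birational toric morphism between threefolds
\paperinfo arXiv:2610.36802 \endref
\endRefs

\enddocument
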